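\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{\bf\Large The Cvetkovi\'c--Rowlinson Problem for Every\\ Colin de Verdi\`ere Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Ning found the outerplanar graph of maximum spectral radius for every order $n$, and Liu, Ning and Wang recently did the same for planar graphs. For larger $m$, Tait proved that $K_{m-1}\vee P_{n-m+1}$ is extremal among graphs with Colin de Verdi\`ere parameter at most $m$ when $n$ is sufficiently large. We show that $n\ge 10^9m\ln^2m$ suffices for every $m\ge2$, and that $n\geq1000$ suffices for linklessly embeddable graphs. The general result includes a stability estimate. It also holds, with the path replaced by an independent set, for $K_{m+1}$-minor-free graphs, and there we show that the threshold is best possible up to a factor $O((\ln\ln m)^2)$.
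\end{abstract}

Let $\lambda(G)$ denote the spectral radius of a graph $G$. In 1990, Cvetkovi\'c and Rowlinson \cite{CR90} conjectured that the fan $K_1\vee P_{n-1}$ maximizes $\lambda$ over outerplanar graphs of order $n$. Boots and Royle \cite{BR91} and Cao and Vince \cite{CV93} made the corresponding conjecture for planar graphs. Tait and Tobin \cite{TT17} proved both for large $n$, and the exact ranges are now known.

\begin{thm}[Lin, Ning \cite{LN21}; Liu, Ning, Wang \cite{LNW26}]\label{known}
The graph $K_1\vee P_{n-1}$ maximizes $\lambda$ over outerplanar graphs of order $n\ge2$ unless $n=6$. The graph $K_2\vee P_{n-2}$ maximizes $\lambda$ over planar graphs of order $n\ge3$ unless $n\in\{7,8\}$.
\end{thm}

These two problems begin a hierarchy. The Colin de Verdi\`ere parameter $\mu(G)$ is at most $2$, $3$ or $4$ exactly when $G$ is outerplanar, planar or linklessly embeddable, respectively (see \cite{HLS99}). Put
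\[
J_{n,m}=K_{m-1}\vee P_{n-m+1},\qquad I_{n,m}=K_{m-1}\vee \overline{K}_{n-m+1}.
\]

\begin{thm}[Tait \cite{T19}]
Fix $m\ge2$ and let $n$ be sufficiently large. Among graphs of order $n$, the graph $J_{n,m}$ maximizes $\lambda$ subject to $\mu\le m$, and $I_{n,m}$ maximizes $\lambda$ subject to having no $K_{m+1}$ minor.
\end{thm}

Zhai, Fang and Lin \cite{ZFL} extended this to general families of excluded minors, again for large $n$. Let $n_0(m)$ be the least integer such that $J_{n,m}$ maximizes $\lambda$ subject to $\mu\le m$ for all $n\ge n_0(m)$. Theorem \ref{known} says that $n_0(2)=7$ and $n_0(3)=9$. For $m\ge4$ we know of no explicit bound on $n_0(m)$ in the literature.

In this article we bound $n_0(m)$ for all $m$ at once, within a factor $O(\ln^2m)$ of the truth. Let $\F_m$ be the class of graphs with neither $K_{m+2}$ nor $K_m\vee\overline K_3$ as a minor. For a graph $G$ of order $n$, let $M(G)$ be the least number of edges whose addition gives $m-1$ vertices of degree $n-1$.

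\begin{thm}\label{main}
Let $m\ge2$, and let $G$ be a graph of order $n\ge10^9m\ln^2m$.
\begin{itemize}
\item[(i)] If $\mu(G)\le m$, or more generally if $G\in\F_m$, then
\[
\lambda(G)\le\lambda(J_{n,m})-\frac{M(G)}{1000\,\lambda(J_{n,m})},
\]
and $\lambda(G)<\lambda(J_{n,m})$ unless $G\cong J_{n,m}$.
\item[(ii)] If $G$ has no $K_{m+1}$ minor, the same holds with $I_{n,m}$ in place of $J_{n,m}$.
\end{itemize}
\end{thm}

For $m=2,3$ the ranges in Theorem \ref{known} cannot be extended, and Theorem \ref{main} contributes the stability term. For instance, the proof in \cite{LN21} shows that the fan is the only extremal graph for $n\ge17$. Only finitely many orders lie below our threshold, so there is an absolute constant $c>0$ such that
\[
\lambda(G)\le\lambda(K_1\vee P_{n-1})-c\,\frac{n-1-d_{\max}(G)}{\sqrt n}
\]
for every outerplanar $G$ of order $n\ge17$, where $d_{\max}$ is the maximum degree.

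We have not optimized the constant $10^9$. In the first open case it can be reduced considerably.

\begin{thm}\label{linkless}
For $n\ge1000$, the unique linklessly embeddable graph of order $n$ with maximum spectral radius is $K_3\vee P_{n-3}$.
\end{thm}

Our last result gives lower bounds. Part (i) places the exceptions $n=6$ and $n=8$ of Theorem \ref{known} in an infinite family. Part (ii) shows that, for $\F_m$ and for $K_{m+1}$-minor-free graphs, the threshold in Theorem \ref{main} is optimal up to a factor $O((\ln\ln m)^2)$.

\begin{thm}\label{lower}
(i) For every $m\ge2$ we have $n_0(m)\ge2m+3$.

(ii) For every sufficiently large $m$ there is a $K_{m+1}$-minor-free graph $G$ of order $n\ge\frac{m}{1000}\left(\frac{\ln m}{\ln\ln m}\right)^2$ with $\lambda(G)>\lambda(J_{n,m})>\lambda(I_{n,m})$.
\end{thm}

We now fix notation. For $S\subseteq V=V(G)$, write $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$, and let $e(S)$ be the number of edges inside $S$. For disjoint $A,B$, let $e(A,B)$ be the number of edges between them. For a function $h$ on vertices, $h(S)$ denotes $\sum_{v\in S}h(v)$. Throughout, $m\geq2$ and
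\[
\ell=\lceil\ln(50m)\rceil\ge5 .
\]
The parameter $\mu$ is minor-monotone, $\mu(P_r)=1$ for $r\geq2$, $\mu(K_{1,3})=2$, and $\mu(K_1\vee H)=\mu(H)+1$ if $H$ has an edge \cite{HLS99}. Hence $\mu(J_{n,m})=m$ for $n>m$, and $\mu(G)\le m$ implies $G\in\F_m$. Every $K_{m+1}$-minor-free graph also lies in $\F_m$.

The proof of Theorem \ref{main} rests on five lemmas about minors. The first is a form of the standard random contraction argument (compare \cite{Th84}).

\begin{lem}\label{random}
Let $1\le p\le600$ be an integer, and let $S,Q,W$ be disjoint vertex sets with $|S|+|Q|\le m+2$. Suppose that any two distinct vertices $a\in S$ and $z\in S\cup Q$ have at least $2p|S|\ell$ common neighbors in $W$. Then $W$ splits into $p$ parts such that, by contracting edges between $S$ and any one part, every vertex of $S$ can be made adjacent to all other vertices of $S\cup Q$.
\end{lem}

\begin{proof}
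Assume $S\neq\emptyset$. Give each vertex of $W$ an independent uniform label $(i,a)\in\{1,\dots,p\}\times S$, and let $i$ determine its part. For fixed $i,a,z$, the probability that no common neighbor of $a$ and $z$ has label $(i,a)$ is at most $e^{-2\ell}\le1/(2500m^2)$. There are at most $p(m+2)^2\le2400m^2$ such triples, so some labeling avoids all these events. To use part $i$, contract into each $a\in S$ its neighbors with label $(i,a)$.
\end{proof}

\begin{lem}\label{few}
If $G\in\F_m$ and $|U|=m+1$, then at most $5m\ell$ vertices have at least $m$ neighbors in $U$.
\end{lem}

\begin{proof}
Otherwise the set $W$ of such vertices outside $U$ has $|W|>4m\ell$. Each $u\in U$ has at most $m+1$ non-neighbors in $W$, since $K_{m,m+2}$ contracts to $K_m\vee\overline K_3$. By the pigeonhole principle, some two vertices $w,w'\in W$ are adjacent to all of $U\setminus\{u\}$ for the same $u\in U$. Any two vertices of $U$ have at least $4m\ell-2m-4\ge2(m+1)\ell$ common neighbors in $W\setminus\{w,w'\}$, so Lemma \ref{random} turns $U$ into a clique. Now $U\cup\{w,w'\}$ contains $K_m\vee\overline K_3$, a contradiction.
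\end{proof}

In the next three lemmas, $G$ has no $K_{m+2}$ minor, $L$ is a possibly empty clique with $|L|\le m-1$, and
\[
R=V\setminus L,\qquad f(v)=m-d_L(v)\ge1\quad(v\in R).
\]
For $L=\emptyset$, the first of them is Mader's $O(m\log m)$ density bound \cite{M68}. We adapt the classical proof by a minimal counterexample and small dominating sets.

\begin{lem}\label{density}
$e(R)\le12\ell f(R)$.
\end{lem}

\begin{proof}
Take a counterexample minimizing first $|R|$ and then $e(R)$. Then $e(R)=12\ell f(R)+1$, and $G[R]$ has no isolated vertex. The integers $d_R(v)-24\ell f(v)$ sum to $2$ and $|R|\ge3$, so some $v\in R$ has $d_R(v)\le24\ell j$, where $j=f(v)\le m$. Let $H=G[N_R(v)]$.

Contracting an edge $vw$ with $w\in V(H)$ lowers $e(R)$ by $1+d_H(w)$ and lowers $f(R)$ by at least $j$. By minimality, $d_H(w)\ge12\ell j$. Next let $u\in N_L(v)$ have $q$ non-neighbors in $H$. Contracting $v$ into $u$ lowers $e(R)$ by at most $24\ell j$ and lowers $f(R)$ by $j+q$. By minimality, $q<j$.

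We construct disjoint connected sets $X_1,\dots,X_{j+1}$, each of size at most $6\ell$. Let $C_1$ be a component of $H$. The set $X_i$ will lie in $C_i$ and dominate $V(C_i)\cup N_L(v)$, and $C_{i+1}$ will be a component of $C_i-X_i$.

At step $i$, put $r=|X_1|+\dots+|X_{i-1}|\le6\ell(i-1)\le 6\ell j$. Then $|C_i|\le24\ell j-r$, and $C_i$ has minimum degree at least $12\ell j-r\ge|C_i|/3$. In particular $|C_i|>6\ell j$, so $C_i-X_i$ will be nonempty. Each vertex of $N_L(v)$ has at least $|C_i|-j\ge|C_i|/3$ neighbors in $C_i$. Choose $3\ell$ vertices of $C_i$ independently at random. The expected number of vertices of $V(C_i)\cup N_L(v)$ with no chosen neighbor is at most
\[
25\ell m\,(2/3)^{3\ell}\le25\ell m\,e^{-6\ell/5}\le\tfrac12\ell e^{-\ell/5}<1 .
\]
So there is a dominating set of size at most $3\ell$, and it remains to connect it. Among any three vertices of $C_i$, two have intersecting closed neighborhoods in $C_i$. Thus, while the set has at least three components, one new vertex merges two of them. Since the set dominates the connected graph $C_i$, the last two components can be joined using at most two new vertices. This gives $X_i$.

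The sets $X_1,\dots,X_{j+1}$, the vertex $v$ and the $m-j$ vertices of $N_L(v)$ form a $K_{m+2}$ minor, a contradiction.
\end{proof}

The next lemma is the main tool, and its coefficient $1$ on $f(B)$ is what makes it useful. It is a version, relative to the clique $L$, of the bounds for unbalanced bipartite graphs in \cite[Section 2]{T19} and \cite[Theorem 3.2]{NP}. Contracting a path of length two to force large codegrees is an idea also used in \cite{NP}.

\begin{lem}\label{bip}
If $A,B\subseteq R$ are disjoint, then $e(A,B)\le f(B)+40\ell f(A)$.
\end{lem}

\begin{proof}
Take a counterexample minimizing $|A|+|B|$. We may assume that $R=A\cup B$ and that $A$ and $B$ are independent. For $b\in B$ put $\varepsilon(b)=d_A(b)-f(b)=d(b)-m$. Then $\varepsilon(B)>40\ell f(A)$, and $\varepsilon(b)\ge1$ for all $b$ by minimality.

Let $b\in B$, $a\in N_A(b)$ and $z\in N(b)\setminus\{a\}$. Let $c(a,z)$ be the number of common neighbors of $a$ and $z$ in $B\setminus\{b\}$. Contracting the path $abz$ into $z$ lowers $\varepsilon(B)$ by $\varepsilon(b)+c(a,z)$ and lowers $f(A)$ by at least $f(a)$. By minimality,
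\begin{equation}\label{codeg}
c(a,z)>40\ell f(a)-\varepsilon(b).
\end{equation}

Call $a\in N_A(b)$ \emph{light for $b$} if $36\ell f(a)<\varepsilon(b)$. We first show that each $b$ has at least $\varepsilon(b)$ light neighbors. Otherwise some $b$ has a set $A'\subseteq N_A(b)$ of $f(b)+1$ neighbors that are not light. Take a maximal matching between $A'$ and $L\setminus N(b)$, say with $q$ edges. Note that $q\le|L|-d_L(b)\le f(b)-1$. Let $S$ be the set of unmatched vertices of $A'$, so $|S|=f(b)+1-q\geq2$. By maximality, each $a\in S$ has $d_L(a)\le d_L(b)+q$, and so
\[
f(a)\ge f(b)-q=|S|-1\ge|S|/2 .
\]
Put $Q=N_L(b)\cup(A'\setminus S)$, so that $|S|+|Q|=m+1$. By \eqref{codeg}, $c(a,z)>4\ell f(a)\ge2|S|\ell$ for all distinct $a\in S$ and $z\in S\cup Q$. Apply Lemma \ref{random} with $p=1$ and $W=B\setminus\{b\}$, and then contract the matching, which makes $Q$ a clique. Together with $b$ we obtain $K_{m+2}$, a contradiction.

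For each $b$, fix a set $A_b$ of exactly $\varepsilon(b)$ light neighbors. Note that $\varepsilon(b)>36\ell\ge180$. We contract the vertices of $B$ into $A$ one at a time, discarding any new edges to $L$. When $b$ is treated, Lemma \ref{density} shows that $A_b$ currently spans at most $12\ell f(A_b)<\varepsilon(b)^2/3$ edges. So some $a\in A_b$ has fewer than $2\varepsilon(b)/3$ neighbors in $A_b$. Contracting $b$ into $a$ creates more than $\varepsilon(b)/3-1\ge0.3\,\varepsilon(b)$ new edges in $A$. At the end, $A$ spans more than $0.3\,\varepsilon(B)>12\ell f(A)$ edges, contrary to Lemma \ref{density}.
\end{proof}

\begin{lem}\label{hall}
There are sets $P_w\subseteq N_R(w)$ with $|P_w|\le f(w)$, for $w\in R$, such that every nonnegative vector $x$ satisfies
\[
\sum_{v\in R}d_R(v)x_v\le\sum_{w\in R}x(P_w)+64\ell\sum_{v\in R}f(v)x_v .
\]
\end{lem}

\begin{proof}
Replace each edge of $G[R]$ by two opposite arcs. By Lemmas \ref{density} and \ref{bip}, any set of arcs with tail set $A$ and head set $B$ has size at most
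\[
2e(A)+e(A,B\setminus A)\le f(B)+64\ell f(A).
\]
By Hall's theorem, each arc can be assigned to its head or its tail so that every vertex $v$ receives at most $f(v)$ arcs as a head and at most $64\ell f(v)$ arcs as a tail. Let $P_w$ consist of the tails of the arcs assigned to their head $w$. The inequality follows on summing $x_v$ over all arcs $(v,w)$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Put $k=m-1$, $N=n-k$, $\lambda=\lambda(G)$ and $M=M(G)$. Suppose first that $M=0$, so $G=K_k\vee H$. In case (i), $H$ has no cycle and no vertex of degree at least $3$, so $G$ is a spanning subgraph of $J_{n,m}$. In case (ii), $H$ has no edge. The Perron--Frobenius theorem then gives the result. From now on $M\ge1$.

Set $(\delta,\bar d)=(2,\,2-2/N)$ in case (i) and $(\delta,\bar d)=(0,0)$ in case (ii). Let $t$ be the larger root of $(t-k+1)(t-\bar d)=kN$, and define $\rho$ by
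\begin{equation}\label{rho}
t=k\rho+\bar d,\qquad\text{so that}\qquad t\rho=(k-1)\rho+N .
\end{equation}
On $J_{n,m}$ or $I_{n,m}$, respectively, the vector equal to $\rho$ on $K_k$ and to $1$ elsewhere has Rayleigh quotient $t$. It therefore suffices to prove
\begin{equation}\label{goal}
\lambda\le t-\frac{M}{1000t}.
\end{equation}

Since $\ell\le8.1\ln m$, we have $N\ge1.5\cdot10^7m\ell^2$. Also $\sqrt{kN}\le t\le\sqrt{kN}+m$ and $k\ge m/2$. Hence
\begin{equation}\label{sizes}
t\ge2730\,m\ell,\qquad\rho\ge N/t\ge3800\,\ell .
\end{equation}
As $M\le kn\le2t^2$, inequality \eqref{goal} holds if $\lambda<0.9t$. So assume $\lambda\ge0.9t\ge2450\,m\ell$.

Let $x$ be a nonnegative eigenvector for $\lambda$, scaled so that $x(V)=\lambda$. Then $x_v=x(N(v))/\lambda\le1$ for all $v$. Order the entries as $x_1\ge x_2\ge\cdots$. Let $T$ consist of the first $k$ vertices and $U$ of the first $k+2$, and put
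\[
\Delta=k-x(T)\in[0,k].
\]

\begin{claim}\label{c1}
$x_{k+1}+x_{k+2}\le\Delta+0.005$.
\end{claim}

\begin{proof}
By Lemma \ref{few}, $\lambda x(U)=\sum_wd_U(w)x_w\le k\lambda+10m\ell\le(k+0.005)\lambda$.
\end{proof}

Let $L=\{v\in T:x_v\ge2/3\}$ and $R=V\setminus L$, and put $f(v)=m-d_L(v)$ for $v\in R$. The set $L$ need not be a clique, but it can be made into one cheaply.

\begin{claim}\label{c2}
At most two vertices of $R$ have entry at least $2/3$. Moreover, $R$ splits into $402$ parts such that, for each part $W$, completing $L$ to a clique in $G-W$ gives a minor of $G$.
\end{claim}

\begin{proof}
If $x_u,x_v\ge2/3$, then $x(N(u)\cap N(v))\ge\lambda(x_u+x_v-1)\ge\lambda/3$. So $u$ and $v$ have at least $816m\ell$ common neighbors. By Lemma \ref{random} with $p=1$, any $m+2$ such vertices would give a $K_{m+2}$ minor. Thus there are at most $k+2$ of them, and if one lies in $R$ then $L=T$. This proves the first assertion. The second is Lemma \ref{random} with $S=L$, $Q=\emptyset$ and $p=402$.
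\end{proof}

\begin{claim}\label{c3}
If $\Delta>1/8$, then \eqref{goal} holds.
\end{claim}

\begin{proof}
Each $v\in T\setminus L$ has $1\le3(1-x_v)$. So $|T\setminus L|\le3\Delta$ and $k-x(L)\le3\Delta$, and
\begin{equation}\label{def}
\sum_{v\in V}(k-d_L(v))x_v=\lambda(k-x(L))\le3\lambda\Delta .
\end{equation}
In particular, $\sum_{v\in R}f(v)x_v\le\lambda(1+3\Delta)\le11\lambda\Delta$.

Let $Y=\sum_{v\in R}d_R(v)x_v$, which is the sum of $x_v+x_w$ over the edges $vw$ of $G[R]$. For some part $W$ in Claim \ref{c2}, the edges meeting $W$ contribute at most $Y/201$. Apply Lemma \ref{hall} to the corresponding minor, and put $P_w=\emptyset$ for $w\in W$. This gives
\begin{equation}\label{Y}
Y\le1.005\sum_{w\in R}x(P_w)+708\ell\Delta\lambda .
\end{equation}
For $w\in R$ define
\[
\beta_w=k-x(N_L(w))-x(P_w),\qquad\Lambda=\sum_{w\in R}\beta_w .
\]
The set $N_L(w)\cup P_w$ consists of at most $k+1$ neighbors of $w$. So Claim \ref{c1} gives $\beta_w\ge\Delta-x_{k+1}\ge-0.005$. If $d_U(w)\le k$, then this set has at most $k$ vertices in $U$, and
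\[
\beta_w\ge\Delta-x_{k+2}\ge(\Delta-0.005)/2\ge0.48\Delta .
\]
By Lemma \ref{few}, this applies to all but $5m\ell$ vertices. Hence
\begin{equation}\label{Lambda}
\Lambda\ge0.47N\Delta .
\end{equation}
We also have $f(w)-1=k-d_L(w)\le\beta_w+x(P_w)$, and Claim \ref{c2} gives $x(P_w)\le\frac23(f(w)+1)$. Combining the two,
\begin{equation}\label{point}
x(P_w)\le2\beta_w+4,\qquad k-d_L(w)\le3\beta_w+4 .
\end{equation}

Sum the eigenvalue equation over $R$, and use \eqref{Y} and \eqref{point}:
\[
\lambda(\lambda-k)\le\lambda x(R)=\sum_{w\in R}x(N_L(w))+Y\le k|R|-0.99\Lambda+0.02n+708\ell\Delta\lambda .
\]
Here $|R|\le N+3\Delta$. On the other hand, $t(t-k)\ge kN-t$. Put $E=k+708\ell\Delta$, and note that $E<t$. Subtracting, we obtain
\[
(t-\lambda)(t+\lambda-E)\ge0.99\Lambda-3k\Delta-0.02n-t-708\ell\Delta t .
\]
By \eqref{sizes} and $\Delta>1/8$, the four subtracted terms are at most $0.001$, $0.161$, $0.001$ and $0.187$ times $N\Delta$, respectively. By \eqref{Lambda}, the right side is at least $\Lambda/5>0$. Thus $\lambda<t$ and $t-\lambda\ge\Lambda/(10t)$.

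Finally, $M$ is at most the number of non-edges meeting $T$. Using \eqref{point} on $R$ and \eqref{def} on $L$, we get
\[
M\le\sum_{w\in V}(k-d_L(w))\le3\Lambda+4n+\tfrac92\lambda\Delta\le3\Lambda+33N\Delta\le74\Lambda .
\]
Hence $t-\lambda\ge M/(740t)$.
\end{proof}

\begin{claim}\label{c4}
If $\Delta\le1/8$, then \eqref{goal} holds.
\end{claim}

\begin{proof}
Now $x_k\ge7/8$, so $L=T$, and every entry on $R$ is at most $0.13$ by Claim \ref{c1}. For $v\in V$, let $g(v)$ be the number of non-neighbors of $v$ in $L\setminus\{v\}$. Then $M\le g(V)$. Put
\[
Z=\sum_{v\in V}g(v)x_v,\qquad R_0=\{v\in R:g(v)=0\},\qquad R_1=R\setminus R_0 .
\]
Let $y$ equal $\rho$ on $L$ and $1$ on $R$. By \eqref{rho}, the $v$-entry of $ty-A(G)y$ is $\rho g(v)+N-d_R(v)$ for $v\in L$, and $\rho g(v)+\bar d-d_R(v)$ for $v\in R$. Taking the inner product with $x$ gives
\begin{equation}\label{pair}
(t-\lambda)\,x^{\mathsf T}y\ge x_k\,g(R)+\rho Z+\bar d\,x(R)-\sum_{v\in R}d_R(v)x_v .
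\end{equation}

We have $x(R_1)\le Z\le\lambda(k-x(L))\le\lambda/8$, so $|R_0|\ge x(R_0)\geq 7\lambda/8-k>k+4$. Any $k$ vertices of $R_0$ can be contracted into $L$ to make it a clique. This has three consequences.
\begin{itemize}
\item $G[R_0]$ has maximum degree at most $\delta$. Otherwise we find $K_m\vee\overline K_3$ in case (i), or $K_{m+1}$ in case (ii).
\item Each $w\in R_1$ has at most three neighbors in $R_0$. Otherwise contracting $w$ into one of them gives $K_m\vee\overline K_3$.
\item Lemma \ref{hall} applies to $G[L\cup R_1]$ with $L$ completed to a clique.
\end{itemize}
On $R_1$ we have $f=g+1\le2g$. Treating separately the edges inside $R_0$, between $R_0$ and $R_1$, and inside $R_1$, we obtain
\begin{align*}
\sum_{v\in R}d_R(v)x_v&\le\delta x(R_0)+3\bigl(0.13|R_1|+x(R_1)\bigr)+0.13f(R_1)+64\ell\sum_{v\in R_1}f(v)x_v\\
&\le\delta x(R)+0.65\,g(R)+(128\ell+3)Z .
\end{align*}
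By \eqref{sizes}, $(\rho-128\ell-3)Z\ge Z\geq\frac78g(L)$. So \eqref{pair} yields
\[
(t-\lambda)\,x^{\mathsf T}y\ge0.225\,g(V)-2\lambda/N .
\]
Lemma \ref{density}, with the empty clique, gives $\lambda^2\le2e(V)\le24\ell mn$. So $2\lambda/N<0.002$, and the right side is at least $M/5$. Hence $\lambda<t$. Since $x^{\mathsf T}y\le k\rho+\lambda\le2t$, we get $t-\lambda\ge M/(10t)$.
\end{proof}

Claims \ref{c3} and \ref{c4} prove \eqref{goal}, and with it the theorem. \hfill$\blacksquare$

\bigskip
\noindent{\bf The case of $m=4$.}
\medskip

We use three known facts about a linklessly embeddable graph of order $r$.
\begin{itemize}
\item[(a)] It has no $K_6$ minor, so it has at most $4r-10$ edges if $r\ge4$ (Mader \cite{M68}).
\item[(b)] If it is bipartite and $r\ge5$, it has at most $3r-9$ edges (McCarty and Thomas \cite{MT}).
\item[(c)] It does not have as a minor the graph obtained from $K_6$ by deleting the edges of a triangle and joining its three vertices to a new vertex. This graph belongs to the Petersen family \cite{RST95}.
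\end{itemize}

\noindent{\bf Proof of Theorem \ref{linkless}.}
Let $G$ be extremal. Define $N,\bar d,t,\rho,x,T$ as in case (i) above, with $k=3$. Then $\lambda\ge t$. Put $L=T$ and $R=V\setminus L$, and define $g,Z,R_0,R_1,y$ as in Claim \ref{c4}. Inequality \eqref{pair} used only these definitions, so it holds here. Since $t-\bar d\ge\sqrt{3N}$ and $N\ge997$, we have $t\ge56.6$ and $\rho\ge18.2$. If $g(V)=0$, then $M(G)=0$ and $G\cong J_{n,4}$ as before. So suppose that $g(V)\ge1$.

Let $\emptyset\ne A\subseteq R$ and $B=R\setminus A$. Applying (a) to $G[L\cup A]$, and (b) to the edges between $L\cup A$ and $B$, gives
\[
2e(A)\le2|A|-2+2g(A)+g(L),\qquad e(A,B)\le3|A|+g(B).
\]
Therefore $\sum_{v\in A}d_R(v)\le5|A|+g(A)+g(V)-1$, and this also holds for $A=\emptyset$. Given $S\subseteq R$ and $\xi\ge x_4$, take $A=\{v\in S:x_v>\tau\}$ and integrate over $0\le\tau\le\xi$:
\begin{equation}\label{level}
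\sum_{v\in S}d_R(v)x_v\le5x(S)+\sum_{v\in S}g(v)x_v+\xi\,(g(V)-1).
\end{equation}

First take $S=R$ and $\xi=x_3$. The right side of \eqref{level} is then at most $5x(R)+Z+x_3g(R)$. So \eqref{pair} gives $(\rho-1)Z\le(3+2/N)\lambda$, and $Z\le0.175\lambda$. For $v\in L$ we have $\lambda x_v\ge\lambda-1-Z$, whence $x_3>3/4$. Also $|R_0|\ge\lambda-3-Z>40$, so $L$ can be made a triangle using vertices of $R_0$ other than any four given ones. By (c), each vertex of $R$ has at most two neighbors in $R_0$. Thus $\lambda x_4\le3+Z+2x_4$, whence $x_4<1/4$.

It follows that $\sum_{v\in R_0}d_R(v)x_v\le2x(R_0)+\frac12g(R)$. Add \eqref{level} with $S=R_1$ and $\xi=1/4$, and use $x(R_1)\le Z$ and $\frac14g(L)\le\sum_{v\in L}g(v)x_v$. This gives
\[
\sum_{v\in R}d_R(v)x_v\le2x(R)+4Z+\tfrac34g(R)-\tfrac14 .
\]
By \eqref{pair}, $(t-\lambda)x^{\mathsf T}y\ge\frac14-2\lambda/N$. The right side is positive, because (a) gives $\lambda\le\sqrt{8n}<N/8$. This contradicts $\lambda\ge t$. \hfill$\blacksquare$

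\bigskip
\noindent{\bf The case of small $n$.}
\medskip

\noindent{\bf Proof of Theorem \ref{lower}.}
(i) Start with $K_{m+1}$. For each of its $m$-subsets, add a new vertex adjacent to that subset. The resulting graph $G_m$ has $2m+2$ vertices. The graph $G_2$ is the exceptional graph of \cite{LN21}, and $G_3$ is the graph $E_8$ of \cite{LNW26}.

We use a theorem of van der Holst, Lov\'asz and Schrijver \cite{HLS95,HLS99}. It says that if $G$ is a clique sum of $G'$ and $G''$ along $S$, and $\mu(G)>s:=\max\{\mu(G'),\mu(G'')\}$, then two or three components of $G-S$ can be contracted to vertices which together with $S$ form $K_s\vee\overline K_3$. At each step of our construction, $|S|=s=m$ and $G-S$ has only two components. Hence $\mu(G_m)=m$.

The number $\lambda(G_m)$ is the positive root of $z^2-mz-m^2$. We must show that $\theta=\lambda(J_{2m+2,m})$ is smaller. For $m=2$ this is in \cite{LN21}, so let $m\ge3$. Scale the Perron vector of $J_{2m+2,m}$ to be $1$ on $K_{m-1}$. Its entries on the path sum to $\theta-m+2$, and the least of them is at least $(m-1)/(\theta-1)$. Summing the eigenvalue equation over the path gives
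\[
(\theta-2)(\theta-m+2)\le(m-1)(m+3)-\frac{2(m-1)}{\theta-1},
\]
that is, $\theta^2-m\theta-m^2\le1-2(m-1)/(\theta-1)$. If $\theta\ge\lambda(G_m)$, the left side is nonnegative, which forces $\theta\ge2m-1$. But then the left side is at least $m^2-3m+1\ge1$, a contradiction.

\smallskip
(ii) Put $s=\lfloor\ln m/(3\ln\ln m)\rfloor$ and $j=\lfloor m/(8s)\rfloor$. For large $m$ we have $(4s)^s\le m^{1/3}\le\sqrt j$. Take a complete graph on $L\cup C$, where $|L|=m-2j$ and $|C|=sj$. Fix $L'\subseteq L$ with $|L'|=4sj$, and delete each edge between $L'$ and $C$ independently with probability $1/(4s)$.

Consider $j$ disjoint nonempty subsets of $C$, each of size at most $s$. A given vertex of $L'$ has a neighbor in each of them with probability at most $(1-j^{-1/2})^j\le e^{-\sqrt j}$. So the probability that, for some choice of the subsets, at least $j$ vertices of $L'$ have this property is at most
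\[
(j+1)^{sj}\,2^{4sj}\,e^{-j^{3/2}}=o(1).
\]
By Markov's inequality, at most $2j|C|$ edges are deleted with probability at least $1/2$. Fix an outcome $H$ in which the first event fails and the second occurs.

We check that $H$ has no $K_{m+1}$ minor. Consider the branch sets of a complete minor. If at most $2j$ of them lie inside $C$, there are at most $|L|+2j=m$ in all. Otherwise at least $j$ of those inside $C$ have size at most $s$, so fewer than $j$ branch sets are single vertices of $L'$. Every other branch set meets $L\setminus L'$, meets $C$, or contains two vertices of $L'$. So the total is at most
\[
j+(|L|-4sj)+sj+2sj\le m .
\]

Glue copies of $H$ along the clique $L$, using as many as possible subject to $n\le ms^2/100$. The resulting graph $G$ has no $K_{m+1}$ minor, and $n=(1+o(1))ms^2/100$, which is as large as required. Let $R=V\setminus L$. Then $|R|\geq n-m$ and $e(L,R)\ge(m-4j)|R|$. The unit vector equal to $(2|L|)^{-1/2}$ on $L$ and $(2|R|)^{-1/2}$ on $R$ shows that
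\begin{align*}
\lambda(G)&\ge\frac{m-2j+sj-2}{2}+(m-4j)\sqrt{\frac{n-m}{m}}\\
&\ge\frac m2+\Bigl(\frac1{16}-o(1)\Bigr)m+\sqrt{mn}-4j\sqrt{n/m}-m\sqrt{m/n}.
\end{align*}
Here $4j\sqrt{n/m}\le m/20$ and $m\sqrt{m/n}=o(m)$, so $\lambda(G)>m/2+\sqrt{mn}$. On the other hand, closing the path of $J_{n,m}$ into a cycle gives
\[
\lambda(J_{n,m})\le\frac m2+\sqrt{\frac{(m-4)^2}{4}+(m-1)(n-m+1)}\le\frac m2+\sqrt{mn}.
\]
This completes the proof. \hfill$\blacksquare$

\section*{Concluding remarks}

The proofs in \cite{LN21} and \cite{LNW26} use the Hamilton cycle of a maximal outerplanar graph and the faces of a triangulation, and these structures are not available for general $m$. Tait's proof \cite{T19} finds the $m-1$ vertices of large degree one at a time, with an error that is multiplied at each step. Our proof treats all of them together. This is possible because Lemmas \ref{density} and \ref{bip} charge a vertex for the neighbors it lacks in $L$, rather than charging every vertex an amount depending on the whole of $m$.

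Some of the spectral steps have earlier sources. Inequality \eqref{pair} is in the spirit of the double eigenvector method used by Zhai and Lin \cite{ZL}. The bounds on degrees into the common neighborhood $R_0$ follow \cite{T19,ZFL}. For $m=3$, the lower bound $t$ and an estimate similar to Claim \ref{c1} appear in \cite{LNW26}.

We have not determined $n_0(m)$ for any $m\ge4$. Our results give $11\le n_0(4)\le1000$ and $2m+3\le n_0(m)\le\lceil10^9m\ln^2m\rceil$. The lower bound is exact for $m=2,3$. By Theorem \ref{lower}(ii), a linear upper bound would have to use more about $\mu$ than the two minors excluded from $\F_m$.

\begin{prob}
Is $n_0(4)=11$? Is $n_0(m)=O(m)$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{BR91} B.N. Boots and G.F. Royle, A conjecture on the maximum value of the principal eigenvalue of a planar graph, Geogr. Anal. 23 (1991), 276--282.
\bibitem{CV93} D. Cao and A. Vince, The spectral radius of a planar graph, Linear Algebra Appl. 187 (1993), 251--257.
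\bibitem{CR90} D. Cvetkovi\'c and P. Rowlinson, The largest eigenvalue of a graph: a survey, Linear Multilinear Algebra 28 (1990), 3--33.
\bibitem{HLS95} H. van der Holst, L. Lov\'asz and A. Schrijver, On the invariance of Colin de Verdi\`ere's graph parameter under clique sums, Linear Algebra Appl. 226--228 (1995), 509--517.
\bibitem{HLS99} H. van der Holst, L. Lov\'asz and A. Schrijver, The Colin de Verdi\`ere graph parameter, Bolyai Soc. Math. Stud. 7 (1999), 29--85.
\bibitem{LN21} H. Lin and B. Ning, A complete solution to the Cvetkovi\'c--Rowlinson conjecture, J. Graph Theory 97 (2021), 441--450.
\bibitem{LNW26} L. Liu, B. Ning and Y. Wang, A complete solution to the Boots--Royle/Cao--Vince conjecture, arXiv:2607.19268.
\bibitem{M68} W. Mader, Homomorphies\"atze f\"ur Graphen, Math. Ann. 178 (1968), 154--168.
\bibitem{MT} R. McCarty and R. Thomas, The extremal function for bipartite linklessly embeddable graphs, arXiv:1708.08439.
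\bibitem{NP} S. Norin and L. Postle, Connectivity and choosability of graphs with no $K_t$ minor, arXiv:2004.10367.
\bibitem{RST95} N. Robertson, P. Seymour and R. Thomas, Sachs' linkless embedding conjecture, J. Combin. Theory Ser. B 64 (1995), 185--227.
\bibitem{T19} M. Tait, The Colin de Verdi\`ere parameter, excluded minors, and the spectral radius, J. Combin. Theory Ser. A 166 (2019), 42--58.
\bibitem{TT17} M. Tait and J. Tobin, Three conjectures in extremal spectral graph theory, J. Combin. Theory Ser. B 126 (2017), 137--161.
\bibitem{Th84} A. Thomason, An extremal function for contractions of graphs, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.
\bibitem{ZFL} M. Zhai, L. Fang and H. Lin, Extremal eigenvalues with respect to graph minors, arXiv:2404.13389.
\bibitem{ZL} M. Zhai and H. Lin, Spectral extrema of $K_{s,t}$-minor free graphs---on a conjecture of M. Tait, arXiv:2108.02364.
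\end{thebibliography}

\end{document}
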